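\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\div{\mathop{\rm div}\nolimits}
\def\de{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\K{\mathbb K}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\eps{\varepsilon}

\begin{document}

\title[Conditions for the quasistatic limit in viscoelasticity]{Necessary and sufficient conditions for the quasistatic limit in viscoelasticity with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the dissipative viscoelastic bodies with integrable memory whose motion under slowly varying data converges in $L^2$ to the elastic equilibrium. For monotone kernels the same condition characterizes the convergence in $L^p$ for every $1\le p\le\infty$, and we find the optimal rate for $p<\infty$. For oscillating kernels the convergence may hold only for $p=2$.
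\end{abstract}

\maketitle

\section{Introduction}

The displacement $u$ of a linear viscoelastic body occupying a region $\Omega\subset\R^d$ satisfies
\[
\ddot u(t)-\div\Big(\A eu(t)+\int_0^{\infty}\K(s)\big(eu(t)-eu(t-s)\big)\de s\Big)=f(t)+g(t).
\]
Here $eu$ is the strain, $\A$ is the equilibrium elasticity tensor, and $\K$ is the memory kernel. The load has a part $f$, which is square integrable in space and may be rough in time, and a part $g$, which is a distribution in space and is absolutely continuous in time. One prescribes the boundary displacement $z$ and the history of $u$. If the data are slowed down by a factor $\eps$ and time is measured on their scale, the system becomes
\begin{equation}\label{dyn}
\eps^2\ddot u_\eps(t)-\div\Big(\A eu_\eps(t)+\int_0^{\infty}\K(s)\big(eu_\eps(t)-eu_\eps(t-\eps s)\big)\de s\Big)=f(t)+g(t),\qquad t\in(0,T).
\end{equation}
The question is whether $u_\eps$ tends, as $\eps\to0^+$, to the solution of
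\begin{equation}\label{stat}
-\div(\A eu_0(t))=f(t)+g(t)\quad\text{in }\Omega,\qquad u_0(t)=z(t)\quad\text{on }\partial\Omega .
\end{equation}

Dal Maso and Sapio \cite[Theorem 3.6]{DS} gave a positive answer for $\K(s)=\beta^{-1}\e^{-s/\beta}\B$, with $\B$ uniformly positive definite. They obtained convergence in the energy norm, in $L^2$ with respect to time. When $f=0$ they also obtained uniform convergence away from $t=0$, and up to $t=0$ if the history is in equilibrium on an interval $[-a,0]$.

We determine for which bodies these conclusions are true. We allow every integrable tensor-valued kernel with positive storage modulus and nonnegative loss modulus. It may be singular, slowly decaying, oscillating, or zero on part of $\Omega$. The $L^2$ convergence turns out to be equivalent to a single estimate for time-harmonic motions. If $\K$ is nonincreasing, or more generally if $s\K(s)$ has bounded variation, this estimate is also equivalent to the $L^p$ convergence for each $p\in[1,\infty]$. In particular, uniform convergence does not require $f=0$. Without such an assumption the result can fail for all $p\ne2$ (Theorem \ref{main}). We also identify the initial layer, which shows that compatibility at the single time $t=0$ is necessary and sufficient for uniform convergence, and we find the optimal rate (Theorems \ref{layer} and \ref{rate}).

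The criterion becomes explicit when the exponential in \cite{DS} is replaced by an arbitrary probability density $k$. Then the convergence holds for every relaxation time $\beta$ if and only if the sine transform $k_s(\eta):=\int_0^\infty k(s)\sin(\eta s)\de s$ satisfies
\begin{equation}\label{sine}
k_s(\eta)>0\quad\text{for every }\eta>0,\qquad \liminf_{\eta\to\infty}\eta\,k_s(\eta)>0.
\end{equation}
If instead we keep the exponential and let $\B$ degenerate, the convergence is equivalent to the exact observability of the instantaneous elastic system (Theorem \ref{explicit}).

Apart from \cite{DS}, the closest results concern long time behaviour, starting with Dafermos \cite{D}. The integrability of resolvents was studied in \cite{CH,HW,Pr}, mainly for equations of scalar type, where $\K$ is a scalar multiple of $\A$. Condition \eqref{sine} is a variant of the strong positivity of \cite{NS}, which is a known sufficient condition for decay estimates \cite{CS}. The obstruction to stability caused by step kernels appears in \cite{CP,Pa}. The link between stabilization and observability goes back to Haraux \cite{Ha}. Recently Gagnon \cite{G} proved exponential stability for the scalar wave equation with localized, exponentially decaying memory under the geometric control condition. Where exponential stability is known, it gives another route to our $L^p$ bounds. Bomisso \cite{B} characterized sharp decay for completely monotone memory acting on the velocity through an operator bounded on $L^2$. That setting does not include \eqref{dyn}, where the memory is in the principal part.

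As in \cite{DS}, we combine an energy estimate with the Laplace Transform. Low frequencies are treated by Wiener's Lemma \cite{BP}, as in the proof of Ingham's Tauberian Theorem, and high frequencies by adapting a proof of the Gearhart--Pr\"uss Theorem (see \cite{ABHN} for both theorems). The plan of the proofs is given after Theorem \ref{rate}.

\section{Hypotheses and formulation of the problem}

Let $\Omega\subset\R^d$ be bounded and open, with Lipschitz boundary, and let $T>0$. We put
\[
H:=L^2(\Omega;\R^d),\quad V:=H^1(\Omega;\R^d),\quad V_0:=H^1_0(\Omega;\R^d),\quad E:=V_0\times H,\quad E':=V_0'\times H.
\]
The $L^2$ norm is $\|\cdot\|$, and $\|v\|_V^2:=\|v\|^2+\|ev\|^2$. Operator norms are also denoted by $\|\cdot\|$. Complexified spaces keep their names, and duality products $\langle\cdot,\cdot\rangle$ are extended \emph{bilinearly}. Functions defined for $t\ge0$ are extended by zero. We write $\hat v(\lambda)=\int_0^\infty\e^{-\lambda t}v(t)\de t$ and $\F v(\omega)=\int_\R\e^{-i\omega t}v(t)\de t$. The letter $c$ denotes positive constants.

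Let $\A(x)$ and $\K(x,s)$, for $x\in\Omega$ and $s>0$, be measurable families of symmetric operators on $\R^{d\times d}_{sym}$. We always assume that, for some $c_0>0$,
\begin{gather}
\A\text{ is bounded},\qquad \kappa(s):=\|\K(\cdot,s)\|_{L^\infty(\Omega)}\text{ belongs to }L^1(0,\infty),\label{int}\\
\A(x)+\int_0^\infty(1-\cos\omega s)\K(x,s)\de s\ge c_0\mathbb I\quad\text{for a.e.\ $x$ and every }\omega\in\R.\label{storage}
\end{gather}
The latter holds if $\A\ge c_0\mathbb I$ and $\K\ge0$. When explicitly stated, we also assume
\begin{gather}
\int_0^\infty\K(x,s)\sin(\omega s)\de s\ge0\quad\text{for a.e.\ $x$ and every }\omega>0,\label{loss}\\
\text{the variation of $s\mapsto s\K(x,s)$ on $(0,\infty)$ is bounded uniformly in $x$}.\label{bv}
\end{gather}
Condition \eqref{loss} is Graffi's inequality, which is required by the second law of thermodynamics \cite{FM}.

\begin{remark}\label{mono}
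If $k\in L^1(0,\infty)$ is nonincreasing, then $\eta k_s(\eta)=\int_0^\infty(1-\cos\eta s)\de(-k)(s)\ge0$, and the variation of $sk(s)$ is at most $2\|k\|_{L^1}$. Taking $k=\K(x,\cdot)\xi\cdot\xi$, we see that every nonincreasing kernel satisfies \eqref{loss} and \eqref{bv}.
\end{remark}

We define operators from $V$ to $V_0'$ by $Av:=-\div(\A ev)$, $K(s)v:=-\div(\K(s)ev)$, and
\[
G(t):=\int_t^\infty K(s)\de s,\qquad B:=G(0),\qquad C:=A+B,
\]
with integrals in the strong sense. Then $\|G(t)\|\le\gamma(t):=\int_t^\infty\kappa(s)\de s$. For $\Re\lambda\ge0$ let
\[
P(\lambda):=\lambda^2+C-\hat K(\lambda)\colon V_0\to V_0',
\]
and let $R(\lambda)$ be its inverse, when it exists. The map $P$ is norm continuous and $\langle P(\lambda)v,w\rangle=\langle P(\lambda)w,v\rangle$. By \eqref{storage} and Korn's Inequality,
\begin{equation}\label{garding}
c^{-1}\|w\|_V^2\le\Re\langle P(i\omega)w,\bar w\rangle+\omega^2\|w\|^2\le c\|w\|_V^2\qquad(w\in V_0,\ \omega\in\R).
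\end{equation}
Since $V_0$ is compactly embedded in $H$, the operator $P(i\omega)$ is invertible whenever it is injective. We write $A^{-1}:=R(0)$ and $Jy:=(A^{-1}y,0)$.

The data may depend on $\eps$. They are
\[
f_\eps\in L^1(0,T;H),\quad g_\eps\in W^{1,1}(0,T;V_0'),\quad z_\eps\in W^{2,1}(0,T;H)\cap W^{1,1}(0,T;V),\quad u^1_\eps\in H,
\]
and a measurable history $u_{\eps,in}\colon(-\infty,0]\to V$ with $u^0_\eps:=u_{\eps,in}(0)\in z_\eps(0)+V_0$. We require that the force left by the history,
\[
r_\eps(t):=\int_{t/\eps}^\infty K(s)\big(u_{\eps,in}(t-\eps s)-u_\eps^0\big)\de s,
\]
be well defined and belong to $W^{1,1}(0,T;V_0')$.

\begin{definition}
A solution of the dynamic problem is a function $u_\eps\in C^0([0,T];V)\cap C^1([0,T];H)$, extended by $u_{\eps,in}$ to negative times, such that $u_\eps(0)=u^0_\eps$, $\dot u_\eps(0)=u^1_\eps$, $u_\eps(t)-z_\eps(t)\in V_0$ on $[0,T]$, and \eqref{dyn} holds, with load $f_\eps+g_\eps$, in the sense of $V_0'$-valued distributions.
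\end{definition}

We shall reduce this problem to the following one, for $v$ with values in $V_0$:
\begin{equation}\label{basic}
\ddot v+Cv-K*v=F\quad\text{for }t>0,\qquad v(0)=0,\qquad\dot v(0)=h.
\end{equation}

\begin{proposition}\label{wp}
Assume \eqref{loss}. For $(y,h)\in E'$, problem \eqref{basic} with $F\equiv y$ has a unique solution such that $U(t)(y,h):=(v(t),\dot v(t))$ is continuous in $E$ for $t\ge0$. We have $\sup_t\|U(t)\|<\infty$, and $U(\cdot)(y,0)$ is uniformly continuous on $\R$. If $F=f+\ell$, with $f\in L^1(0,\tau;H)$ and $\ell\in W^{1,1}(0,\tau;V_0')$, the unique solution on $[0,\tau]$ is given by
\begin{equation}\label{duhamel}
(v,\dot v)=U(\cdot)(\ell(0),h)+U*(\dot\ell,f).
\end{equation}
Finally, $R(\lambda)$ exists for $\Re\lambda>0$, and
\begin{equation}\label{Uhat}
\hat U(\lambda)(y,h)=(w,\lambda w),\qquad\text{where }w=R(\lambda)(h+y/\lambda).
\end{equation}
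\end{proposition}

\begin{proof}
We have $\hat G(\lambda)=(B-\hat K(\lambda))/\lambda$. For $w\in V_0$ the function $\Re\langle\hat G(\lambda)w,\bar w\rangle$ is harmonic for $\Re\lambda>0$, tends to $0$ at infinity, and is $o(1/|\lambda|)$ at $0$. By \eqref{loss} its continuous extension to $i\R\setminus\{0\}$ is nonnegative. The Phragm\'en--Lindel\"of Principle in the variable $1/\lambda$ shows that it is nonnegative for $\Re\lambda>0$. Hence $\lambda^{-1}P(\lambda)=\lambda+\lambda^{-1}A+\hat G(\lambda)$ is coercive there, and $R(\lambda)$ exists. Moreover, by the Plancherel Theorem, $\int_0^\tau\e^{-2\sigma t}\langle G*w,w\rangle\de t\ge0$ for real $w\in L^2(0,\tau;V_0)$ and $\sigma>0$, hence also for $\sigma=0$.

If $v\in H^1(0,\tau;V_0)\cap H^2(0,\tau;H)$ is a real solution of \eqref{basic} with $F\equiv y$, then $Cv-K*v=Av+G*\dot v$. Testing with $\dot v$ gives
\[
\tfrac12\|\dot v(t)\|^2+\tfrac12\langle Av(t),v(t)\rangle\le\tfrac12\|h\|^2+\langle y,v(t)\rangle.
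\]
The same computation for Galerkin approximations yields a solution with $\|(v,\dot v)\|_{L^\infty(0,\infty;E)}\le c\|(y,h)\|_{E'}$. Applied to the primitive of the difference of two solutions, it gives uniqueness in the class $(v,\dot v)\in L^\infty(0,\tau;E)$.

If $y\in H$, then $U(t)(y,0)=\int_0^tU(s)(0,y)\de s$ is Lipschitz. By density, $U(\cdot)(y,0)$ is uniformly continuous for all $y\in V_0'$. Superposition gives \eqref{duhamel} for $f=0$ and $h=0$. If $h\in V_0$, let $w$ be the solution with $F(t)=-Ah-G(t)h$ and zero initial data. Then $\int_0^t(h+w)\de s$ solves \eqref{basic} with $F=0$. Thus $U(\cdot)(0,h)$ is continuous on $[0,\infty)$ for $h\in V_0$, and by density for $h\in H$. Superposition now gives \eqref{duhamel} in general, and \eqref{Uhat} follows by transforming \eqref{basic}.
\end{proof}

Under \eqref{loss} we shall use the bounded families of operators
\[
\Phi(t)y:=U(t)(y,0)-Jy,\qquad\Phi_\eps(t):=\Phi(t/\eps),\qquad S(t)h:=U(t)(0,h)\qquad(t\ge0),
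\]
and we set $\T_\eps f:=\eps^{-1}S(\cdot/\eps)*f$.

\section{The main results}

Given $p\in[1,\infty]$, we consider data such that, as $\eps\to0^+$:
\begin{itemize}
\item[(H1)] $f_\eps\to f$ in $L^p(0,T;H)$ (in $C^0([0,T];H)$ if $p=\infty$) and $g_\eps\to g$ in $W^{1,1}(0,T;V_0')$;
\item[(H2)] $z_\eps\to z$ in $W^{2,1}(0,T;H)\cap W^{1,1}(0,T;V)$;
\item[(H3)] $u^0_\eps\to u^0$ in $V$, $\eps u^1_\eps\to0$ in $H$, and $r_\eps\to0$ in $W^{1,1}(0,T;V_0')$.
\end{itemize}

\begin{remark}\label{hist}
For the kernel of \cite{DS} we have
\[
r_\eps(t)=\e^{-\frac t{\beta\eps}}r_\eps(0),\qquad r_\eps(0)=B\int_{-\infty}^0\frac1{\beta\eps}\e^{\frac\tau{\beta\eps}}\big(u_{\eps,in}(\tau)-u_\eps^0\big)\de\tau.
\]
The hypotheses of \cite[Theorem 3.6]{DS} give $r_\eps(0)\to0$, so they imply ours with $p=2$. For a general kernel, let $u_{\eps,in}=u_{in}$ be absolutely continuous, with $\dot u_{in}\in L^1(-\infty,0;V)$. Then $r_\eps(t)=-\int_{-\infty}^0G(\frac{t-\tau}\eps)\dot u_{in}(\tau)\de\tau$, and $r_\eps\to0$ in $W^{1,1}$ because
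\[
\|r_\eps(t)\|_{V_0'}\le c\gamma(t/\eps),\qquad\|\dot r_\eps\|_{L^1}\le\int_{-\infty}^0\gamma(-\tau/\eps)\|\dot u_{in}(\tau)\|_V\de\tau.
\]
\end{remark}

Let $u_0$ be the solution of \eqref{stat} and let $X_\eps:=(u_\eps-u_0,\eps\dot u_\eps)$.

\begin{definition}
The body has property $(Q_p)$ if, for all data satisfying (H1)--(H3), and also $u^0=u_0(0)$ when $p=\infty$, the dynamic problems are uniquely solvable and $X_\eps\to0$ in $L^p(0,T;V\times H)$.
\end{definition}

The two relevant conditions are
\begin{gather}
P(i\omega)\text{ is injective for every }\omega\in\R,\tag{N}\label{N}\\
\text{there is $M$ such that }\|w\|\le M\|P(i\omega)w\|_{V_0'}\text{ for every $\omega\in\R$ and }w\in V_0.\tag{R}\label{R}
\end{gather}
Thus \eqref{N} excludes undamped vibrations, and \eqref{R} excludes them uniformly in the frequency.

\begin{theorem}\label{main}
Assume \eqref{loss}.
\begin{itemize}
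\item[(a)] Property $(Q_2)$ is equivalent to \eqref{R}.
\item[(b)] If \eqref{bv} holds, then $(Q_p)$ is equivalent to \eqref{R} for every $p\in[1,\infty]$. If \eqref{bv}, \eqref{R}, and {\rm(H1)--(H3)} with $p=\infty$ hold, then, without any compatibility condition,
\begin{equation}\label{exp}
X_\eps-\Phi_\eps(\cdot)A(u_0(0)-u^0)\to0\quad\text{in }L^\infty(0,T;V\times H).
\end{equation}
\item[(c)] There is a body satisfying \eqref{loss} and \eqref{R} for which $(Q_p)$ fails for every $p\ne2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{layer}
Assume \eqref{loss}. If \eqref{N} holds, then $\Phi(t)y\to0$ in $E$ as $t\to\infty$ for every $y\in V_0'$, and \eqref{exp} holds under {\rm(H1)--(H3)} whenever $f_\eps=0$. If \eqref{bv} holds and \eqref{N} fails, there is a constant load $g$, with all other data zero, for which $u_\eps$ does not converge to $u_0$ in $L^1(0,T;V)$.
\end{theorem}

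In both theorems \eqref{exp} therefore implies that $X_\eps\to0$ uniformly on $[\eta,T]$ for every $\eta>0$, and that the convergence is uniform on $[0,T]$ if and only if $u^0=u_0(0)$.

Next we consider the kernels
\begin{equation}\label{prod}
\K(x,s)=\tfrac1\beta k\big(\tfrac s\beta\big)\B(x),\qquad\beta>0,\quad k\ge0,\quad\int_0^\infty k(s)\de s=1,
\end{equation}
where $\B$ is bounded, symmetric, and positive semidefinite. Here \eqref{loss} is not assumed.

\begin{theorem}\label{explicit}
Fix $\Omega$, $\A$, $\B$, and $k$, and let $\K$ be given by \eqref{prod}.
\begin{itemize}
\item[(a)] Let $\B$ be uniformly positive definite. Then $(Q_2)$ holds for every $\beta>0$ if and only if $k$ satisfies \eqref{sine}.
\item[(b)] Let $k\in BV(0,\infty)$ satisfy \eqref{sine}, and fix $\beta>0$. Then $(Q_2)$ holds if and only if there are $\tau,c>0$ such that every finite energy solution of $\ddot\phi+C\phi=0$ with values in $V_0$ satisfies
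\begin{equation}\label{obs}
\|(\phi(0),\dot\phi(0))\|_E^2\le c\int_0^\tau\|\B^{1/2}e\phi(t)\|^2\de t.
\end{equation}
\end{itemize}
\end{theorem}

By Remark \ref{mono} and the Riemann--Lebesgue Lemma, \eqref{sine} holds for every nonincreasing $k$ with $k'<0$ on a set of positive measure. For such $k$ and uniformly positive definite $\B$ we obtain $(Q_p)$ for all $p$. The choice $k(s)=\e^{-s}$, $p=2$, together with Theorem \ref{layer}, gives \cite[Theorem 3.6]{DS}.

To state the rate, we extend $f$ by zero to negative times and set
\[
\rho_p(\eps):=\eps^{1/p}\big(1+\|\gamma\|_{L^p(0,T/\eps)}\big),\qquad\mu_p(f,\delta):=\sup_{0<s\le\delta}\|f-f(\cdot-s)\|_{L^p(0,T;H)}.
\]
For exponential kernels $\rho_p(\eps)$ has order $\eps^{1/p}$. If $\gamma(t)\sim t^{-\alpha}$ at infinity, it has order $\eps^{\min\{\alpha,1/p\}}$ for $\alpha p\ne1$ and $(\eps|\log\eps|)^{1/p}$ for $\alpha p=1$.

\begin{theorem}\label{rate}
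Assume \eqref{loss}, \eqref{bv}, and \eqref{R}, and let $1\le p<\infty$. Let the data be independent of $\eps$, with $f\in L^p(0,T;H)$ and with an absolutely continuous history such that $\dot u_{in}\in L^1(-\infty,0;V)$. Then
\[
\|X_\eps\|_{L^p(0,T;V\times H)}\le c\big(\rho_p(\eps)+\mu_p(f,\rho_1(\eps))\big)\qquad\text{for }0<\eps<T.
\]
If \eqref{prod} holds with $\B$ uniformly positive definite, $g$ is a nonzero constant, and the other data vanish, then the left-hand side is at least $c^{-1}\rho_p(\eps)$.
\end{theorem}

Theorem \ref{layer} is proved in Section \ref{sec-low}. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{sec-two} and \ref{sec-p}, the latter together with Theorem \ref{rate}. Section \ref{sec-prod} contains the proof of Theorem \ref{explicit}, and the Appendix contains the example for Theorem \ref{main}(c). All convergence proofs start from the following formula.

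\begin{lemma}\label{repr}
Assume \eqref{loss} and {\rm(H1)--(H3)}. Put $b_\eps:=u^0_\eps+z_\eps-z_\eps(0)$, $b:=u^0+z-z(0)$, and
\[
q_\eps:=G(\cdot/\eps)*\dot z_\eps,\qquad\ell_\eps:=g_\eps-Ab_\eps+r_\eps-q_\eps,\qquad\ell:=g-Ab.
\]
The dynamic problem has a unique solution, and
\begin{equation}\label{rep1}
X_\eps=\Phi_\eps\ell_\eps(0)+\Phi_\eps*\dot\ell_\eps+J(\ell_\eps-\ell)+\T_\eps f_\eps-Jf+(b_\eps-b,0)+Y_\eps,
\end{equation}
where $\|Y_\eps\|_{L^\infty}\le c\eps(\|u^1_\eps\|+\|z_\eps\|_{W^{2,1}(0,T;H)})$. Moreover, uniformly on $[0,T]$,
\begin{equation}\label{rep2}
X_\eps=\Phi_\eps(g(0)-Au^0)+\Phi_\eps*\dot\ell+\T_\eps f_\eps-Jf+o(1).
\end{equation}
For every $F\in W^{1,1}(0,T;H)$ we also have
\begin{equation}\label{smooth}
\T_\eps F-JF=\Phi_\eps F(0)+\Phi_\eps*\dot F.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $v_\eps:=u_\eps-b_\eps$ the dynamic problem reads
\[
\eps^2\ddot v_\eps+Cv_\eps-\eps^{-1}K(\cdot/\eps)*v_\eps=f_\eps-\eps^2\ddot z_\eps+\ell_\eps,\qquad v_\eps(0)=0,\qquad\dot v_\eps(0)=u^1_\eps-\dot z_\eps(0).
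\]
We have $q_\eps(0)=0$ and $\dot q_\eps(t)=\int_0^\infty K(s)(\dot z_\eps(t)-\dot z_\eps(t-\eps s))\de s$, where $\dot z_\eps=0$ at negative times. By (H2) and the continuity of translations in $L^1$, we get $q_\eps\to0$, and hence $\ell_\eps\to\ell$, in $W^{1,1}(0,T;V_0')$. After rescaling time, Proposition \ref{wp} gives existence, uniqueness, and \eqref{rep1}, with
\[
Y_\eps=\eps S(\cdot/\eps)\dot v_\eps(0)-\eps S(\cdot/\eps)*\ddot z_\eps+(0,\eps\dot z_\eps).
\]
Since $\Phi$ and $S$ are bounded, the estimate for $Y_\eps$ and \eqref{rep2} follow. To obtain \eqref{smooth}, use $F$ in \eqref{duhamel} first in the role of $f$ and then in the role of $\ell$.
\end{proof}

\section{The initial layer}\label{sec-low}

Under \eqref{loss} and \eqref{N} the map $R$ is norm continuous on the closed right half-plane. We need a local form of Wiener's Lemma.

\begin{lemma}\label{wiener}
Assume \eqref{loss} and \eqref{N}. Let $\chi\in C_c^\infty(\R)$ and $\varphi:=\F^{-1}\chi$. Then $\chi(\omega)R(i\omega)=\F Z(\omega)$, where $Z$ and all its derivatives belong to $L^1(\R;\mathcal L(V_0';V_0))$. Moreover,
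\begin{gather}
\ddot Z+ZC-Z*K=\varphi I\quad\text{as operators on }V_0,\label{Zeq}\\
\varphi*U(\cdot)(y,h)=(w,\dot w),\qquad\text{where }w(t)=Z(t)h+\int_{-\infty}^tZ(s)y\de s.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\omega_0\in\R$ and a function $\zeta$ such that $\F\zeta\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Then $\F\zeta(\frac{\omega-\omega_0}\delta)(P(i\omega)-P(i\omega_0))$ is the Fourier Transform of a norm continuous function $L_\delta$ with
\[
\|L_\delta\|_{L^1}\le c(\delta+\delta^2)+\int_0^\infty\kappa(s)\|\zeta(\cdot-\delta s)-\zeta\|_{L^1}\de s\to0\quad\text{as }\delta\to0^+.
\]
Choose $\delta$ with $\|R(i\omega_0)\|\|L_\delta\|_{L^1}<1$. If $\chi$ is supported in $[\omega_0-\delta,\omega_0+\delta]$, then
\[
\chi R(i\,\cdot)=\chi\sum_{n\ge0}\big(-R(i\omega_0)\F L_\delta\big)^nR(i\omega_0),
\]
and the corresponding series of convolutions converges in $L^1$. A partition of unity gives $Z\in L^1$ for every $\chi$. Since $\F Z$ has compact support, $Z$ equals its convolution with a suitable Schwartz function, so its derivatives are integrable. The two sides of \eqref{Zeq} have the same Fourier Transform. Finally, the first component $v$ of $U(\cdot)(y,h)$ is bounded and satisfies $\ddot v+Cv-K*v=y1_{(0,\infty)}+h\delta_0$ on $\R$. Convolving with $Z$ and using \eqref{Zeq} we get \eqref{low}.
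\end{proof}

Condition \eqref{bv} will be used only through the following estimate. An integration by parts, for fixed $x$, in $\lambda\int_0^\infty\e^{-\lambda s}s\K(x,s)\de s$ gives $\|\hat K'(\lambda)\|\le c/|\lambda|$ for $\Re\lambda>0$. Hence, for $\omega\ne0$,
\begin{equation}\label{lip}
\|\hat K(\lambda)-\hat K(i\omega)\|\le c\,\frac{|\lambda-i\omega|}{|\omega|}\qquad\text{if }\Re\lambda\ge0\text{ and }|\lambda-i\omega|\le\frac{|\omega|}2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{layer}]
Assume \eqref{N} and take $\chi(0)=1$. Then $\int_\R Z=A^{-1}$ and $Z(t)\to0$ as $t\to\infty$, so by \eqref{low} the function $\varphi*U(\cdot)(y,0)$ tends to $Jy$. This applies to $\varphi_n:=n\varphi(n\,\cdot)$ for every $n$. By uniform continuity, $\varphi_n*U(\cdot)(y,0)\to U(\cdot)(y,0)$ uniformly. Therefore $\Phi(t)y\to0$. It follows that
\begin{equation}\label{convzero}
\Phi_\eps*F\to0\quad\text{uniformly on }[0,T]\quad\text{for every }F\in L^1(0,T;V_0').
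\end{equation}
Indeed, for $F=y1_{(t_1,t_2)}$ the norm is at most $\int_0^T\|\Phi(t/\eps)y\|_E\de t$, and the general case follows by density. Now \eqref{rep2} gives \eqref{exp} when $f_\eps=0$.

Assume instead \eqref{bv}, and let $P(i\omega)w=0$ with $w\ne0$. Then $\omega\ne0$. For $\lambda=\sigma+i\omega$ with $\sigma>0$ small, symmetry and \eqref{lip} give
\begin{equation}\label{pole}
\|w\|^2=\langle P(\lambda)w,R(\lambda)\bar w\rangle\le c\sigma\|R(\lambda)\bar w\|_V.
\end{equation}
Suppose that $u_\eps\to u_0$ in $L^1(0,T;V)$ for both $g=\Re w$ and $g=\Im w$. Then the first component $v$ of $\Phi(\cdot)\bar w$ satisfies $\tau^{-1}\int_0^\tau\|v\|_V\de t\to0$ as $\tau\to\infty$. Hence $\sigma\int_0^\infty\e^{-\sigma t}\|v\|_V\de t\to0$ as $\sigma\to0^+$. Since $\lambda\hat v(\lambda)=(R(\lambda)-A^{-1})\bar w$, this contradicts \eqref{pole}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.7]{DS} the history vanishes for $t<0$, so that $r_\eps=-G(\cdot/\eps)u^0_\eps$. This adds to \eqref{rep2} the term $\Psi(\cdot/\eps)$, where $\Psi:=\Phi*Ku^0-\Phi Bu^0-JGu^0$ is bounded and tends to $0$ at infinity. Hence our convergence results in $L^p$, for $p<\infty$, and on $[\eta,T]$ cover that case too.
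\end{remark}

\section{\texorpdfstring{$L^2$}{L2} convergence}\label{sec-two}

We begin with the necessity of \eqref{R}, which does not require \eqref{loss}.

\begin{proposition}\label{nec}
If $(Q_p)$ holds for some $p\in[1,\infty]$, then \eqref{R} holds.
\end{proposition}

\begin{proof}
Let $f_\eps=f$ and let all other data vanish. If $p=\infty$, we take $f$ continuous with $f(0)=0$. The linear maps $f\mapsto u_\eps$ are continuous by the Closed Graph Theorem. Apply the Uniform Boundedness Principle along $\eps=T/n$ and rescale time. We find $M$, independent of $n$, such that the solution of \eqref{basic} with $h=0$ satisfies
\begin{equation}\label{ubp}
\|v\|_{L^p(0,n;V)}\le M\|F\|_{L^p(0,n;H)}\qquad\text{for every complex }F\in C_c^\infty(0,n;H).
\end{equation}
Fix a real $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$ and put $\psi_n:=\psi(\cdot/n)$. Given $\omega\in\R$ and $w\in V_0$, take $F(t)=\psi_n(t)\e^{i\omega t}\bar w$. Testing \eqref{basic} with $\psi_n(t)\e^{-i\omega t}w$ gives
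\[
n\|w\|^2=\int_0^n\e^{-i\omega t}\big\langle\psi_n(t)P(i\omega)w+\theta_n(t),v(t)\big\rangle\de t,
\]
where
\[
\theta_n(t):=\big(\ddot\psi_n(t)-2i\omega\dot\psi_n(t)\big)w-\int_0^\infty\e^{-i\omega s}\big(\psi_n(t+s)-\psi_n(t)\big)K(s)w\de s.
\]
Since $|\psi_n(t+s)-\psi_n(t)|\le c\min\{1,s/n\}$, we have $\theta_n\to0$ uniformly in $V_0'$. By \eqref{ubp} and H\"older's Inequality, $\|v\|_{L^1(0,n;V)}\le nM\|\psi\|_{L^\infty}\|w\|$. Dividing by $n$ and letting $n\to\infty$, we obtain $\|w\|\le M\|\psi\|_{L^\infty}^2\|P(i\omega)w\|_{V_0'}$.
\end{proof}

We set $\|w\|_\omega^2:=\|w\|_V^2+\omega^2\|w\|^2$. Under \eqref{R} the operator $R(i\omega)$ has norm at most $M$ from $V_0'$ to $H$ and, by symmetry, from $H$ to $V_0$. The two inequalities in \eqref{garding} then give
\begin{equation}\label{res}
\|R(i\omega)y\|_\omega\le c(1+|\omega|)\|y\|_{V_0'},\qquad\|R(i\omega)h\|_\omega\le c\|h\|.
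\end{equation}

\begin{lemma}\label{bdd}
Assume \eqref{loss} and \eqref{N}, and suppose that $F\mapsto S*F$ is bounded from $L^p(0,\infty;H)$ to $L^p(0,\infty;E)$. Then $(Q_p)$ holds. If $p=\infty$, then \eqref{exp} holds under {\rm(H1)--(H3)}.
\end{lemma}

\begin{proof}
By scaling, the operators $\T_\eps$ are uniformly bounded in $L^p$. If $F\in C^1([0,T];H)$, then $\T_\eps F-JF-\Phi_\eps F(0)\to0$ uniformly, by \eqref{smooth} and \eqref{convzero}. If $p<\infty$, we also have $\Phi_\eps y\to0$ in $L^p$ for every $y$, by Theorem \ref{layer}. By density, $\T_\eps f_\eps-Jf\to0$ in $L^p$ if $p<\infty$, while $\T_\eps f_\eps-Jf-\Phi_\eps f(0)\to0$ uniformly if $p=\infty$. We conclude by \eqref{rep2} and \eqref{convzero}, using $f(0)+g(0)=Au_0(0)$ in the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{nec} we may assume \eqref{R}. The function $\hat S(\lambda)=(R(\lambda),\lambda R(\lambda))\in\mathcal L(H;E)$ is holomorphic for $\Re\lambda>0$ and continuous up to $i\R$. It is bounded on $i\R$ by \eqref{res}, and $\|\hat S(\lambda)\|\le c/\Re\lambda$ because $S$ is bounded.

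Following a device of Newman \cite{N}, consider $(1+(\lambda-i\omega)^2)\hat S(\lambda)$ on the half-disc $|\lambda-i\omega|\le1$, $\Re\lambda\ge0$. The scalar factor has modulus $2\Re\lambda$ on the arc, at most $1$ on the diameter, and at least $1$ when $\Im\lambda=\omega$. By the Maximum Principle, $\|\hat S(\sigma+i\omega)\|\le c$ for $0\le\sigma\le1$, uniformly in $\omega$. Thus $\hat S$ is bounded in the half-plane. The Plancherel Theorem gives $\|\e^{-\sigma t}S*F\|_{L^2}\le c\|F\|_{L^2}$ for all $\sigma>0$. We let $\sigma\to0^+$ and apply Lemma \ref{bdd}.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} convergence and its rate}\label{sec-p}

In this section we assume \eqref{loss}, \eqref{bv}, and \eqref{R}. We fix $\chi$, $\varphi$, and $Z$ as in Lemma \ref{wiener}, with $\chi=1$ on $[-2,2]$. The high frequency part of $U$ is $U^\sharp:=U-\varphi*U$.

\begin{proposition}\label{high}
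For every $p\in[1,\infty]$ we have
\[
\|U^\sharp(\cdot)\xi\|_{L^p(\R;E)}\le c\|\xi\|_{E'},\qquad\|U^\sharp*F\|_{L^p(\R;E)}\le c\|F\|_{L^p(\R;E')}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Comparison of nearby resolvents.} Let $|\omega|\ge1$, $\Re\lambda\ge0$, and $|\lambda-i\omega|\le\frac12$. For $y\in V_0'$ and $w:=R(\lambda)y$ we have
\[
R(i\omega)y-w=R(i\omega)\big[(\lambda^2+\omega^2)w\big]-R(i\omega)\big[(\hat K(\lambda)-\hat K(i\omega))w\big].
\]
The first bracket has norm at most $c|\lambda-i\omega||\omega|\|w\|$ in $H$. By \eqref{lip}, the second has norm at most $c|\lambda-i\omega||\omega|^{-1}\|w\|_V$ in $V_0'$. Hence \eqref{res} gives
\begin{equation}\label{compare}
\|R(i\omega)y-R(\lambda)y\|_\omega\le c|\lambda-i\omega|\,\|R(\lambda)y\|_\omega.
\end{equation}
Taking $\lambda$ imaginary, we see that $\omega\mapsto R(i\omega)y$ is locally Lipschitz for $|\omega|\ge1$, with $\|\frac{\mathrm d}{\mathrm d\omega}R(i\omega)y\|_\omega\le c\|R(i\omega)y\|_\omega$. Taking then $\lambda=\frac12+i\omega$, we obtain
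\begin{equation}\label{shift}
\|R(i\omega)y\|_\omega+\big\|\tfrac{\mathrm d}{\mathrm d\omega}R(i\omega)y\big\|_\omega\le c\|R(\tfrac12+i\omega)y\|_\omega\qquad\text{for a.e.\ }|\omega|\ge1.
\end{equation}

\textit{Step 2. Integrability.} Let $\xi=(y,h)$. Since $U$ is bounded, \eqref{Uhat} and the Plancherel Theorem, applied to $\e^{-t/2}U(t)(0,h)$ and to $\e^{-t/2}U(t)(y,0)$, give
\[
\int_{|\omega|\ge1}\Big(\|R(\tfrac12+i\omega)h\|_\omega^2+\omega^{-2}\|R(\tfrac12+i\omega)y\|_\omega^2\Big)\de\omega\le c\|\xi\|_{E'}^2.
\]
Formula \eqref{Uhat} extends $\hat U$ continuously to $i\R\setminus\{0\}$. Letting $\sigma\to0^+$ in $\F(\e^{-\sigma t}U\xi)$, we see that the distribution $\F(U^\sharp\xi)$ is the function $(1-\chi(\omega))\hat U(i\omega)\xi$. By \eqref{shift} and the last inequality, its norm in $H^1(\R;E)$ is at most $c\|\xi\|_{E'}$. Therefore
\[
\int_\R(1+t^2)\|U^\sharp(t)\xi\|_E^2\de t\le c\|\xi\|_{E'}^2.
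\]
The Cauchy--Schwarz Inequality gives the first estimate for $p=1$. Since $U^\sharp$ is bounded, it holds for every $p$.

\textit{Step 3. Convolution.} For $p=1$ the second estimate follows from the first by Fubini's Theorem. For $\xi'=(y',h')$, the expression
\[
\langle\xi',\hat U(\lambda)\xi\rangle=\lambda^{-1}\langle y'+\lambda h',R(\lambda)(y+\lambda h)\rangle
\]
is symmetric in $\xi$ and $\xi'$. Hence $U(t)$ and $U^\sharp(t)$ are symmetric, and
\[
|\langle\xi,(U^\sharp*F)(t)\rangle|\le\int_\R|\langle F(s),U^\sharp(t-s)\xi\rangle|\de s\le c\|F\|_{L^\infty}\|\xi\|_{E'}.
\]
This is the case $p=\infty$. The other cases follow by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{low} we have $S(t)h=U^\sharp(t)(0,h)+(Z(t)h,\dot Z(t)h)$. By Lemma \ref{wiener} and Proposition \ref{high}, convolution with $S$ is bounded in every $L^p$, so Lemma \ref{bdd} applies. The converse is Proposition \ref{nec}.
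\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For $t>0$, \eqref{low} gives
\[
\Phi(t)y=U^\sharp(t)(y,0)+\Lambda(t)y,\qquad\Lambda(t):=\Big(-\int_t^\infty Z(s)\de s,\ Z(t)\Big).
\]
Since $ZC-Z*K=ZA+\frac{\mathrm d}{\mathrm dt}(Z*G)$, integrating \eqref{Zeq} over $(t,\infty)$ yields
\[
\Big(\int_t^\infty Z(s)\de s\Big)A=\dot Z(t)+(Z*G)(t)+\Big(\int_t^\infty\varphi(s)\de s\Big)I.
\]
As $\gamma$ is nonincreasing on $(0,\infty)$, Minkowski's Inequality gives $\|Z*G\|_{L^p(0,\tau)}\le\|Z\|_{L^1}\|\gamma\|_{L^p(0,\tau)}$. Hence $\|\Lambda\|_{L^p(0,\tau)}\le c(1+\|\gamma\|_{L^p(0,\tau)})$ in operator norm, and likewise for the exponent $1$. We combine this with Proposition \ref{high} and rescale. With all norms taken on $(0,T)$, we obtain
\begin{equation}\label{Phirate}
\|\Phi_\eps y\|_{L^p}\le c\rho_p(\eps)\|y\|_{V_0'},\qquad\|\Phi_\eps*F\|_{L^p}\le c\min\big\{\rho_p(\eps)\|F\|_{L^1},\,\rho_1(\eps)\|F\|_{L^p}\big\}.
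\end{equation}

In \eqref{rep1} we now have $b_\eps=b$ and $Y_\eps=O(\eps)$. Moreover, $\ell_\eps$ is bounded in $W^{1,1}$, and $\|\ell_\eps(t)-\ell(t)\|_{V_0'}\le c\gamma(t/\eps)+(\gamma(\cdot/\eps)*\|\dot z\|_V)(t)$ by Remark \ref{hist}. Thus
\[
\|X_\eps\|_{L^p}\le c\rho_p(\eps)+\|\T_\eps f-Jf\|_{L^p}.
\]
Let $\delta:=\rho_1(\eps)$ and $F:=\delta^{-1}\int_0^\delta f(\cdot-s)\de s$. Then $F(0)=0$, $\|f-F\|_{L^p}\le\mu_p(f,\delta)$, and $\|\dot F\|_{L^p}\le\mu_p(f,\delta)/\delta$. By \eqref{smooth}, \eqref{Phirate}, and the uniform boundedness of $\T_\eps$, we get $\|\T_\eps f-Jf\|_{L^p}\le c\mu_p(f,\delta)$. This proves the upper bound.

For the lower bound we have $X_\eps=\Phi_\eps g$. Write $\Phi g=(w,\dot w)$. For $t>0$,
\[
\ddot w+Cw-K*w=-G(t)A^{-1}g=-\frac{\gamma(t)}{\gamma(0)}BA^{-1}g,
\]
and $BA^{-1}g\ne0$. Integrating over $(t-1,t)$, for $t>1$, gives
\[
\gamma(t)\le c\Big(\|\dot w(t)\|+\|\dot w(t-1)\|+\int_{t-1}^t\big(\|w\|_V+\kappa*\|w\|_V\big)\de s\Big).
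\]
Hence $\|\gamma\|_{L^p(1,\tau)}\le c\|\Phi g\|_{L^p(0,\tau)}$ for $\tau>1$. Also $\|\Phi g\|_{L^p(0,1)}>0$, because $\Phi(0)g=-Jg\ne0$. We take $\tau=T/\eps$ and rescale.
\end{proof}

\section{Kernels of product form}\label{sec-prod}

Let $k_c(\eta):=\int_0^\infty k(s)\cos(\eta s)\de s$. For the kernel \eqref{prod} we have $Bv=-\div(\B ev)$ and
\begin{equation}\label{symbol}
P(i\omega)=C-\omega^2-k_c(\beta\omega)B+ik_s(\beta\omega)B.
\end{equation}
By conjugation it suffices to consider $\omega\ge0$. Put $|w|_B:=\|\B^{1/2}ew\|$, so that $\|Bw\|_{V_0'}\le c|w|_B$. If \eqref{sine} holds, then so does \eqref{loss}. In this case the imaginary part of $\langle P(i\omega)w,\bar w\rangle$ gives
\begin{equation}\label{diss}
|w|_B^2\le c\,\omega\|P(i\omega)w\|_{V_0'}\|w\|_V\quad\text{for }\omega\ge1,\qquad |w|_B=0\quad\text{if }P(i\omega)w=0.
\end{equation}
Once \eqref{N} is known, \eqref{R} holds on bounded sets of frequencies by continuity.

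For the necessity of \eqref{sine} we need to know that the spectrum of $C$, with Dirichlet conditions, has no large gaps, although the coefficients are only measurable.

\begin{lemma}\label{gaps}
Let $\theta\in(0,1)$. For all large $\omega$ the operator $C$ has an eigenvalue $\nu$ with $|\nu-\omega^2|<\theta\omega^2$.
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$ be a Lebesgue point of $\A+\B$, and let $C_0$ be the operator on $\R^d$ with coefficients frozen at $x_0$. Its symbol is positive definite and homogeneous of degree two, so $1$ is in its spectrum. Given $\delta>0$, choose $\psi\in C_c^\infty(\R^d;\R^d)$ with $\|\psi\|=1$ and $\|(C_0-1)\psi\|\le\delta$. For large $\omega$ the function $w(x):=\omega^{d/2}\psi(\omega(x-x_0))$ belongs to $V_0$, and $(C-\omega^2)w=h+y$, where
\[
h:=(C_0-\omega^2)w,\quad\|h\|\le\delta\omega^2,\qquad y:=(C-C_0)w,\quad\|y\|_{V_0'}=o(\omega).
\]
If the conclusion fails for arbitrarily large $\omega$, then for these $\omega$ all eigenvalues satisfy $\nu+\omega^2\le c|\nu-\omega^2|$, with $c$ depending only on $\theta$. Expansion in eigenfunctions gives $1=\|w\|\le c(\omega^{-2}\|h\|+\omega^{-1}\|y\|_{V_0'})\le c\delta+o(1)$, which is false for small $\delta$.
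\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(a)]
Assume \eqref{sine}. Since $|\cdot|_B$ is an equivalent norm on $V_0$, \eqref{diss} gives \eqref{N} and $\|w\|_V\le c\omega\|P(i\omega)w\|_{V_0'}$ for $\omega\ge1$. Then \eqref{garding} gives $\omega^2\|w\|^2\le c\omega^2\|P(i\omega)w\|_{V_0'}^2$. Thus \eqref{R} holds, and $(Q_2)$ follows from Theorem \ref{main}(a).

Conversely, assume $(Q_2)$ for every $\beta$. By Proposition \ref{nec}, \eqref{R} holds for every $\beta$. If $k_s(\eta)=0$ for some $\eta>0$, take an eigenvalue $\omega^2$ of the coercive operator $C-k_c(\eta)B$. For $\beta=\eta/\omega$ the operator \eqref{symbol} is not injective, a contradiction. So $k_s$ has constant sign on $(0,\infty)$. It is positive because
\[
\int_0^\infty\e^{-\eta}k_s(\eta)\de\eta=\int_0^\infty\frac{s\,k(s)}{1+s^2}\de s>0.
\]

The set of $\beta$ for which \eqref{R} holds with a given $M$ is closed in $(0,\infty)$. By Baire's Theorem, one constant $M$ works on an interval $[\beta_1,\beta_2]$ with $\beta_1<\beta_2$. Since $k_c(\eta)\to0$ as $\eta\to\infty$, the min-max principle shows that the ratio of the $j$-th eigenvalues of $C-k_c(\eta)B$ and $C$ tends to $1$, uniformly in $j$. By Lemma \ref{gaps}, for all large $\eta$ the operator $C-k_c(\eta)B$ has an eigenvalue $\omega^2$ with $\beta:=\eta/\omega\in[\beta_1,\beta_2]$. A corresponding eigenfunction satisfies $\|w\|_V\le c\omega\|w\|$, and therefore
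\[
\|w\|\le Mk_s(\eta)\|Bw\|_{V_0'}\le cM\beta_1^{-1}\eta\,k_s(\eta)\|w\|.
\]
This proves the second condition in \eqref{sine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(b)]
We use the following criterion of Ramdani, Takahashi, Tenenbaum, and Tucsnak \cite{RTTT}. A skew-adjoint generator with compact resolvent is exactly observable in some time through a bounded operator if and only if, for some $\delta>0$, this operator is uniformly bounded from below on the spectral subspaces associated with all intervals of length $2\delta$.

Let $\Pi(\omega,\delta)$ be the span of the eigenfunctions of $C$ with $|\sqrt\nu-\omega|<\delta$. Apply the criterion to the generator $(v,w)\mapsto(w,-Cv)$ on $E$, with the energy norm, and to the observation $(v,w)\mapsto\B^{1/2}ev$. It shows that \eqref{obs} is equivalent to the existence of $\delta,c>0$ such that
\begin{equation}\label{packet}
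\|w\|_V\le c|w|_B\qquad\text{for every $\omega>0$ and }w\in\Pi(\omega,\delta).
\end{equation}
By Theorem \ref{main}(a) we have to prove that \eqref{packet} is equivalent to \eqref{R}. Since $k\in BV(0,\infty)$, we have $|\hat k(i\eta)|\le c/\eta$. Hence
\begin{equation}\label{pert}
\|P(i\omega)w-(C-\omega^2)w\|_{V_0'}\le c\,\omega^{-1}|w|_B\qquad\text{for }\omega>0.
\end{equation}

Assume \eqref{packet}. If $P(i\omega)w=0$ with $\omega>0$, then $|w|_B=0$ and $Cw=\omega^2w$, so $w=0$. Thus \eqref{N} holds. Now let $\omega\ge1$ and $y:=P(i\omega)w$. Write $w=w_1+w_2$, where $w_1$ is the spectral projection of $w$ onto $\Pi(\omega,\delta)$. If $|\sqrt\nu-\omega|\ge\delta$, then $\nu/|\nu-\omega^2|\le1+\omega/\delta$. So \eqref{pert} gives
\[
\|w_2\|_V\le c\omega\|(C-\omega^2)w\|_{V_0'}\le c\big(\omega\|y\|_{V_0'}+|w|_B\big).
\]
By \eqref{packet}, $\|w_1\|_V\le c(|w|_B+\|w_2\|_V)$. Together with \eqref{diss} and Young's Inequality, these estimates yield $\|w\|_V\le c\omega\|y\|_{V_0'}$. As in part (a), \eqref{R} follows.

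Assume \eqref{R}. Let $2\delta$ be smaller than the square root of the first eigenvalue of $C$. For $w\in\Pi(\omega,\delta)$ we have $\|w\|_V\le c\omega\|w\|$ and $\|(C-\omega^2)w\|_{V_0'}\le c\delta\|w\|$, with $c$ independent of $\delta$. By \eqref{R} and \eqref{pert}, $\|w\|\le cM(\delta\|w\|+\omega^{-1}|w|_B)$. For small $\delta$ this gives \eqref{packet}.
\end{proof}

\begin{remark}
Let $\Omega=(0,\pi)$ and $\A+\B=1$. Then \eqref{packet} reduces to $\inf_{n\ge1}\int_0^\pi\B\cos^2(nx)\de x>0$. This holds as soon as $\B>0$ on a set of positive measure.

Conditions \eqref{N} and \eqref{R} are different. Let $\B$ be uniformly positive definite and $k=1_{(0,1)}$, so that $\eta k_s(\eta)=1-\cos\eta$. By \eqref{symbol}, \eqref{N} holds for all but countably many $\beta$. The Baire argument above shows that \eqref{R} holds only for a meagre set of $\beta$.
\end{remark}

\appendix
\section{}

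We prove Theorem \ref{main}(c). Let $\Omega=(0,\pi)$, $\A=\B=\frac12$, and $\beta=1$ in \eqref{prod}. We shall construct a density $k$ with $\frac12\e^{-s}\le k(s)\le\frac32\e^{-s}$ which satisfies \eqref{sine}. Then \eqref{loss} and \eqref{R} hold by Section \ref{sec-prod}. We have
\[
R(i\omega)\sin nx=\frac{m_n(\omega)}n\sin nx,\qquad\text{where}\quad\frac1{m_n(n+\xi)}=-2\xi-\frac{\xi^2}n-\frac n2\hat k(i(n+\xi)).
\]
Let $\|m\|_{(p)}$ be the norm of $m$ as a Fourier multiplier on $L^p(\R)$, and let $p_j:=2+1/j$. Suppose that $(Q_p)$ holds for some $p\ne2$. We apply \eqref{ubp}, on arbitrarily long intervals, to loads $\phi(t)\sin nx$. By translation invariance, $\|\F^{-1}(m_n\F\phi)\|_{L^p}\le c\|\phi\|_{L^p}$ for all $n$ and all $\phi\in C_c^\infty(\R)$. By duality and interpolation, $\|m_n\|_{(p_j)}\le c$ for all $n$ and all large $j$. It is therefore enough to find $k$ and integers $n_j$ with
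\begin{equation}\label{goal}
\|m_{n_j}\|_{(p_j)}>j\qquad\text{for every }j\ge1.
\end{equation}
The norm $\|\cdot\|_{(p_j)}$ is invariant under translations and modulations. It is lower semicontinuous under locally uniform convergence, since it can be computed with test functions whose Fourier Transforms have compact support.

\medskip
\textit{Step 1. The profiles.} Put $D(\xi):=-2\xi+\frac i2$ and, if $|\F q|\le\frac14$, put $F_q:=(D-\frac i2\F q)^{-1}$. We claim that there are complex $q_j\in C_c^\infty(0,\infty)$ with $|\F q_j|\le\frac14$ and $\|F_{q_j}\|_{(p_j)}>j$.

We use a classical example \cite{Ho}. Fix a nonzero $a\in C_c^\infty(\R)$ with $|D^2a|\le\frac18$. The functions $\F^{-1}(a\e^{-iN\xi^2})$ have constant $L^2$ norm and are uniformly $O(N^{-1/2})$, so they tend to $0$ in $L^{p_j}$. The multipliers $a\e^{iN\xi^2}$ map them to the fixed function $\F^{-1}(a^2)$. Hence $\|a\e^{iN\xi^2}\|_{(p_j)}>2j$ for large $N$. Approximate $\F^{-1}(D^2a\e^{iN\xi^2})$ in $L^1$ by a function in $C_c^\infty(\R)$ and translate its support into $(0,\infty)$. This gives $q$ with $|\F q|\le\frac14$ and $\|D^{-2}\F q\|_{(p_j)}>2j$. Since
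\[
\frac1{2\pi}\int_0^{2\pi}\e^{-i\theta}F_{\e^{i\theta}q}\de\theta=\frac i2D^{-2}\F q,
\]
we can take $q_j=\e^{i\theta}q$ for some $\theta$.

By lower semicontinuity there are $L_j>0$ and a decreasing sequence $\delta_j\in(0,\frac14)$ such that every bounded $m$ with $|1/m-1/F_{q_j}|\le\delta_j$ on $[-L_j,L_j]$ satisfies $\|m\|_{(p_j)}>j$.

\medskip
\textit{Step 2. The kernel.} Let $k_0(s):=\e^{-s}$ and, for $j\ge1$,
\[
k_j(s):=\frac2{n_j^2}\frac{\mathrm d}{\mathrm ds}\Re\big(q_j(s)\e^{in_js}\big),\qquad\text{so that}\quad\hat k_j(i\omega)=\frac{i\omega}{n_j^2}\Big(\F q_j(\omega-n_j)+\overline{\F q_j(-\omega-n_j)}\Big).
\]
For $\omega>0$ put $d_j(\omega):=(1+\omega^2)|\hat k_j(i\omega)|/\omega$, and let $I_j:=(n_j/2,2n_j)$. The functions $\F q_j$ decay rapidly. Starting from $n_0=1$, we can therefore choose the integers $n_j>\max\{4n_{j-1},2L_j\}$ successively so large that $|k_j(s)|\le2^{-j-1}\e^{-s}$ and
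\begin{gather}
d_j\le\tfrac12\quad\text{on }I_j,\qquad d_j\le2^{-j}\delta_j\quad\text{on }(0,\infty)\setminus I_j,\label{A1}\\
\Big|-2\xi-\frac{\xi^2}{n_j}-\frac{n_j}2\sum_{l=0}^j\hat k_l(i(n_j+\xi))-\frac1{F_{q_j}(\xi)}\Big|\le\frac{\delta_j}2\qquad\text{for }|\xi|\le L_j.\label{A2}
\end{gather}
For \eqref{A2}, note that as $n_j\to\infty$ the quantity $n_j\hat k_l(i(n_j+\xi))$ tends, uniformly for $|\xi|\le L_j$, to $-i$ if $l=0$, to $0$ if $0<l<j$, and to $i\F q_j(\xi)$ if $l=j$.

Let $k:=\sum_{j\ge0}k_j$. It satisfies the stated pointwise bounds and has integral $1$. Since the intervals $I_j$ are disjoint, \eqref{A1} gives
\[
k_s(\omega)\ge\frac\omega{1+\omega^2}\Big(1-\sum_{j\ge1}d_j(\omega)\Big)\ge\frac\omega{4(1+\omega^2)},
\]
so \eqref{sine} holds. On $I_j$ we also have $\frac{n_j}2\sum_{l>j}|\hat k_l(i\omega)|\le\sum_{l>j}d_l(\omega)\le\delta_j/2$. With \eqref{A2}, this shows that $|1/m_{n_j}(n_j+\xi)-1/F_{q_j}(\xi)|\le\delta_j$ for $|\xi|\le L_j$. Hence \eqref{goal} holds.\qed

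\begin{thebibliography}{99}

\bibitem{ABHN}{\sc W. Arendt, C. Batty, M. Hieber, F. Neubrander}: Vector-valued Laplace Transforms and Cauchy Problems. Birkh\"auser, Basel, 2001.

\bibitem{BP}{\sc S. Bochner, R.S. Phillips}: Absolutely convergent Fourier expansions for non-commutative normed rings, {\it Ann. of Math.} {\bf 43} (1942), 409--418.

\bibitem{B}{\sc G.J.-M. Bomisso}: Two-sided decay transfer and saturation in abstract second-order systems with completely monotone memory. Preprint arXiv:2612.06522 (2026).

\bibitem{CS}{\sc P. Cannarsa, D. Sforza}: Integro-differential equations of hyperbolic type with positive definite kernels, {\it J. Differential Equations} {\bf 250} (2011), 4289--4335.

\bibitem{CH}{\sc R.W. Carr, K.B. Hannsgen}: A nonhomogeneous integrodifferential equation in Hilbert space, {\it SIAM J. Math. Anal.} {\bf 10} (1979), 961--984.

\bibitem{CP}{\sc V.V. Chepyzhov, V. Pata}: Some remarks on stability of semigroups arising from linear viscoelasticity, {\it Asymptot. Anal.} {\bf 46} (2006), 251--273.

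\bibitem{D}{\sc C.M. Dafermos}: Asymptotic stability in viscoelasticity, {\it Arch. Rational Mech. Anal.} {\bf 37} (1970), 297--308.

\bibitem{DS}{\sc G. Dal Maso, F. Sapio}: Quasistatic limit of a dynamic viscoelastic model with memory, {\it Milan J. Math.} (2021), doi:10.1007/s00032-021-00343-w. Theorem numbers refer to arXiv:2106.03543.

\bibitem{FM}{\sc M. Fabrizio, A. Morro}: Mathematical Problems in Linear Viscoelasticity. SIAM, Philadelphia, 1992.

\bibitem{G}{\sc L. Gagnon}: Note on the exponential stability of the viscoelastic wave equation. Preprint arXiv:2610.06281 (2026).

\bibitem{HW}{\sc K.B. Hannsgen, R.L. Wheeler}: Viscoelastic and boundary feedback damping: precise energy decay rates when creep modes are dominant, {\it J. Integral Equations Appl.} {\bf 2} (1990), no.~4.

\bibitem{Ha}{\sc A. Haraux}: Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, {\it Portugal. Math.} {\bf 46} (1989), 245--258.

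\bibitem{Ho}{\sc L. H\"ormander}: Estimates for translation invariant operators in $L^p$ spaces, {\it Acta Math.} {\bf 104} (1960), 93--140.

\bibitem{N}{\sc D.J. Newman}: Simple analytic proof of the prime number theorem, {\it Amer. Math. Monthly} {\bf 87} (1980), 693--696.

\bibitem{NS}{\sc J.A. Nohel, D.F. Shea}: Frequency domain methods for Volterra equations, {\it Adv. Math.} {\bf 22} (1976), 278--304.

\bibitem{Pa}{\sc V. Pata}: Exponential stability in linear viscoelasticity with almost flat memory kernels, {\it Commun. Pure Appl. Anal.} {\bf 9} (2010), 721--730.

\bibitem{Pr}{\sc J. Pr\"uss}: Evolutionary Integral Equations and Applications. Birkh\"auser, Basel, 1993.

\bibitem{RTTT}{\sc K. Ramdani, T. Takahashi, G. Tenenbaum, M. Tucsnak}: A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator, {\it J. Funct. Anal.} {\bf 226} (2005), 193--229.

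\end{thebibliography}
\end{document}
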